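```latex
\documentclass{amsart}

\title[Magnitude functions of convex bodies]{On the Rationality of Magnitude Functions of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Surf}{{\rm Surf}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\aff}{{\rm aff}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{abstract}
Leinster and Willerton conjectured that the magnitude $|RK|$ of a dilated
convex body is a polynomial in $R$. Barcel\'o and Carbery found that for
odd-dimensional balls it is a rational function, and asked what happens for
other bodies and in even dimensions. We show that no convex body of even
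dimension has a rational magnitude function. In odd dimensions $n\geq 3$ we
show that stretching any convex body along an axis gives a non-rational
magnitude function, for all but countably many stretching factors. In
dimension three the balls are the only convex bodies with polynomial magnitude
function, and no convex polyhedron has a rational one. The
Leinster--Willerton formula holds precisely for points, segments and
three-dimensional balls. No smoothness is assumed. These results come from a
monotonicity principle: the magnitude function of a compact star-shaped set
continues meromorphically to the plane, and its derivative is nonnegative
along the whole real axis, negative scales included.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Magnitude is a numerical invariant of metric spaces, which Leinster
\cite{Lein13} obtained by transferring the notion of Euler characteristic from
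categories to metric spaces. It measures an effective number of points, and
the number depends on the scale at which the space is viewed. For a compact
set $X\subseteq\R^n$ the natural object is therefore the \emph{magnitude
function}
$$ M_X(R) := |RX|, \qquad R>0. $$
This function is known to detect volume and Minkowski dimension; see
\cite{LM17} for a survey. Much of the interest in it has come from the hope
that for convex sets it is an elementary function of $R$, with geometrically
meaningful coefficients. In this paper we find an obstruction to this which
applies to all convex bodies at once. We begin with the background.

\subsection{Magnitude, weightings and energy.}
All compact sets will be nonempty unless we say otherwise. A \emph{convex
body} in $\R^n$ is a compact convex set with nonempty interior, and $\omega_n$
denotes the volume of the unit ball of $\R^n$. The magnitude of a compact set
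$X\subseteq\R^n$ may be defined by
\begin{equation}\label{def}
|X| = \sup_w \frac{\big(\sum_x w(x)\big)^2}{\sum_{x,y} e^{-|x-y|}w(x)w(y)},
\end{equation}
where $w$ runs over the nonzero, finitely supported real functions on $X$; see
\cite{Lein13} and \cite{Meckes13}. It increases with $X$, and it does not
depend on the ambient Euclidean space. Meckes \cite{Meckes15} proved the dual
formula
\begin{equation}\label{energy}
n!\,\omega_n |X| = \inf\left\{ \|(I-\Delta)^{m/2}f\|_{L^2}^2 \, : \,
f\in H^m(\R^n), \ f=1 \mbox{ on } X\right\}, \quad m=\frac{n+1}{2}.
\end{equation}
The letter $m$ keeps this meaning throughout. Magnitude is tied to volume by
\begin{equation}\label{volume}
|X|\geq \frac{\Vol(X)}{n!\,\omega_n} \qquad\mbox{and}\qquad
\lim_{R\to\infty} R^{-n}|RX| = \frac{\Vol(X)}{n!\,\omega_n},
\end{equation}
the inequality being due to Leinster \cite{Lein13} and the limit to Barcel\'o
and Carbery \cite{BC}.

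\subsection{Polynomial and rational magnitude functions.}
Write $V_0,\dots,V_n$ for the intrinsic volumes. A segment $K$ has
$M_K(R)=1+V_1(K)R/2$, and this example, together with numerical and
categorical evidence, led to the convex magnitude conjecture \cite{LeWi}.

\begin{conjecture}[Leinster--Willerton]\label{LW}
The magnitude function of a compact convex set $K\subseteq\R^n$ is a
polynomial, namely
\begin{equation}\label{LWform}
M_K(R)=\sum_{k=0}^n \frac{V_k(K)}{k!\,\omega_k}R^k .
\end{equation}
\end{conjecture}

The first exact computations for convex bodies beyond dimension one showed
that this is not quite right.

{\bf Theorem A} (Barcel\'o--Carbery, \cite{BC}.) {\em For odd $n$ the unit
ball $B^n$ has a rational magnitude function. Formula \eqref{LWform} is true
for $B^3$, while $M_{B^5}$ is not a polynomial.}

Barcel\'o and Carbery asked whether rationality persists for other convex
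bodies of odd dimension, what the situation is in even dimensions, and how far
Conjecture \ref{LW} holds in $\R^3$. As test cases for the last question they
proposed cuboids and ellipsoids.

\subsubsection{Earlier work on these questions.}
Most progress has come from asymptotic expansions for smooth domains.

{\bf Theorem B} (Gimperlein--Goffeng, \cite{GG}.) {\em Let $n\geq3$ be odd and
let $X\subseteq\R^n$ be a compact domain with smooth boundary. Then $M_X$
extends meromorphically to $\C$, and as $R\to+\infty$,
$$ n!\,\omega_n M_X(R)=\Vol(X)R^n+\frac{n+1}{2}\Surf(\partial X)R^{n-1}
+O(R^{n-2}).$$}

The expansion continues to all orders. Its fourth term involves the Willmore
energy \cite{GG2}, so Conjecture \ref{LW} is false in $\R^3$. Gimperlein,
Goffeng and Louca \cite{GGL} extended the expansion to even dimensions, and
found by computer algebra that smooth planar domains do not have polynomial
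magnitude functions. However, finitely many terms of such an expansion cannot
show that a function is not rational. A spherical shell in $\R^3$ has an
explicit, non-rational magnitude function \cite{GG}, but it is not convex.

For convex sets without any smoothness there is a polynomial upper bound.

{\bf Theorem C} (Meckes, \cite{Meckes20}.) {\em If $K\subseteq\R^n$ is compact
and convex, then
$$ M_K(R)\leq \sum_{k=0}^n \frac{\om\relax_k}{4^k}V_k(K)R^k. $$}

Here $\om_k=\omega_k$ as before, so that this bound agrees with
\eqref{LWform} to first order at $R=0$. Meckes conjectured in the same paper
that this much of Conjecture \ref{LW} survives, that is, that
$M_K'(0)=V_1(K)/2$ always.

\subsection{Main results.}
In even dimensions we settle the question of rationality completely.

\begin{theorem}\label{even}
Let $n$ be even, and let $K\subseteq\R^n$ be a convex body, or more generally
a compact star-shaped set of positive volume. Then $M_K$ is not a rational
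function. It is not even algebraic.
\end{theorem}

We have not found this in the literature for a single convex body. In odd
dimensions there must be exceptions, by Theorem A, but they are rare in every
affine class. For $t\geq 0$ put
$$ K_t=\{(x_1,\dots,x_{n-1},tx_n) \, : \, x\in K\}. $$

\begin{theorem}\label{odd}
Let $n\geq3$ be odd, and let $K\subseteq\R^n$ be any convex body. Then
$M_{K_t}$ is rational for at most countably many $t>0$.
\end{theorem}

In particular, in each of these dimensions all but countably many shapes of
spheroid have non-rational magnitude functions. In dimension three we can say
more.

\begin{theorem}\label{three}
Let $K\subseteq\R^3$ be a convex body.
\begin{enumerate}
\item[(i)] $M_K$ is a polynomial if and only if $K$ is a ball.
\item[(ii)] If $K$ is a polyhedron, for instance a cuboid, then $M_K$ is not
rational.
\end{enumerate}
\end{theorem}

For smooth bodies, part (i) can also be approached through the Willmore term
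of \cite{GG2}. Our proof needs no regularity, and this is what gives access to
part (ii). We can also list the sets for which the original conjecture is
correct.

\begin{theorem}\label{list}
A compact convex subset of a Euclidean space satisfies \eqref{LWform} for all
$R>0$ if and only if it is a point, a segment or a three-dimensional ball.
\end{theorem}

On the way we show that Meckes' conjecture is true for $K$ exactly when $K$ is
an ellipsoid; see Propositions \ref{small} and \ref{ellipsoid}.

All four theorems depend on the behaviour of $M_K$ at \emph{negative} values
of $R$. For these the kernel $e^{-R|x-y|}$ is not positive-definite, and
neither \eqref{def} nor \eqref{energy} is available. Nevertheless one piece of
positivity remains.

\begin{theorem}\label{mono}
For every compact $X\subseteq\R^n$, the function $M_X$ extends meromorphically
to $\C$ and is real on the real axis. If $X$ is star-shaped, then
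$$ M_X'(R)\geq0 \quad\mbox{for every $R\in\R$ which is not a pole.} $$
\end{theorem}

The first assertion extends results of \cite{GG} and \cite{GGL} from domains
to compact sets, by the same Fredholm method. The second is elementary for
$R>0$; the new content is the case $R<0$. As a check, the formulae of
\cite{BC} give
\begin{equation}\label{balls}
M_{B^3}'(R)=\frac{(R+2)^2}{2}, \qquad
M_{B^5}'(R)=\frac{\big((R+3)^3-3\big)^2}{24(R+3)^2}.
\end{equation}
By contrast, the polynomial which \eqref{LWform} predicts for $B^5$ has
derivative $-2/9$ at $R=-2$. Willerton \cite{Will} noticed the appearance of
squares such as these for odd-dimensional balls. There is also a precedent in
scattering theory, where Lax and Phillips \cite{LP} used monotonicity with
respect to a star-shaped obstacle to study purely decaying modes.

We do not obtain a complete classification of the rational magnitude functions
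in odd dimensions. What remains open is described in Section \ref{sec_final}.

\subsection{Organisation of the paper.}
Section \ref{sec_prelim} sets up the spaces of weightings and the continuation
in $R$. In Section \ref{sec_mono} we prove Theorem \ref{mono}, and in Section
\ref{sec_rat} we deduce Theorems \ref{even} and \ref{odd}.

The remaining theorems need some information about positive scales. Section
\ref{sec_asymp} treats the limit $R\to0$ and gives a lower bound in $\R^3$,
and Section \ref{sec_poly} treats large polyhedra. Theorems \ref{three} and
\ref{list} are proved in Section \ref{sec_three}.

\section{Preliminaries on weightings at complex scales}\label{sec_prelim}

We use the conventions
$$ \widehat w(\xi)=\int e^{-2\pi i x\cdot\xi}\dd w(x), \qquad
\|w\|_s^2=\int|\widehat w(\xi)|^2(1+4\pi^2|\xi|^2)^{s}\dd\xi . $$
Since $2m>n$, point masses belong to $H^{-m}(\R^n)$. Following
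\cite{Meckes15}, let $W(X)$ be the closure in $H^{-m}(\R^n)$ of the finitely
supported complex measures on $X$. We fix a large closed ball $B$ centred at
the origin and containing all the sets under discussion. Constants may depend
on $B$.

Write $\sigma(w)=\widehat w(0)$ for the total mass of $w\in W(B)$. Testing $w$
against a cut-off function gives
\begin{equation}\label{mass}
|\sigma(w)|\leq C\|w\|_{-m-1}.
\end{equation}
For $R\in\C$ and finitely supported $v,w$, define the symmetric bilinear form
$$ Z_R(v,w)=\sum_{x,y}e^{-R|x-y|}v(x)w(y). $$
For $R>0$ the Fourier transform of the kernel is classical, and gives
\begin{equation}\label{symbol}
Z_R(v,w)=n!\,\omega_n\int\frac{R\,\widehat v(\xi)\widehat w(-\xi)}
{(R^2+4\pi^2|\xi|^2)^{m}}\dd\xi .
\end{equation}
Thus for each $R>0$ the form $Z_R(v,\overline w)$ is an inner product on
$W(B)$ equivalent to that of $H^{-m}$. The first lemma says that for all
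complex $R$ the principal part of $Z_R$ is $RZ_1$.

\begin{lemma}\label{split}
For every $R\in\C$ the form $Z_R$ extends continuously to $W(B)$, and
\begin{equation}\label{spliteq}
Z_R(v,w)=R\,Z_1(v,w)+R\,Q_R(v,w)+(1-R)\sigma(v)\sigma(w),
\end{equation}
where $Q_1=0$ and
\begin{equation}\label{Qbound}
|Q_R(v,w)|\leq C_R\|v\|_{-m-1}\|w\|_{-m-1}.
\end{equation}
The map $R\mapsto Q_R$ is entire, with values in the space of forms satisfying
such a bound.
\end{lemma}

\begin{proof}
By comparing power series, \eqref{spliteq} holds for finitely supported
measures if $Q_R$ is the form with kernel $q_R(x-y)$, where
$$ q_R(x)=\sum_{j\geq2}\frac{(-1)^j(R^{j-1}-1)}{j!}|x|^j
=a_R(x)+|x|^3b_R(x). $$
Here $a_R(x)$ and $b_R(x)$ are entire in $(R,x)$. Choose $\chi\in C_c^\infty$
equal to $1$ on $B-B$. We may replace $q_R$ by
$\chi^2q_R=\chi^2a_R+(\chi|x|^3)(\chi b_R)$.

The function $|x|^3$ is homogeneous of degree $3$ and smooth away from the
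origin, so the Fourier transform of $\chi|x|^3$ is $O((1+|\xi|)^{-n-3})$. This
rate of decay is preserved by convolution with a Schwartz function. Hence
$R\mapsto(1+|\xi|)^{n+3}\widehat{\chi^2q_R}$ is entire with values in
$L^\infty$. Since $n+3=2(m+1)$, the Cauchy--Schwarz inequality gives
\eqref{Qbound}.
\end{proof}

\begin{proposition}\label{cont}
Let $X\subseteq B$ be compact. There is a meromorphic function $R\mapsto w_R$
on $\C$, with values in $W(X)$ and real for real $R$, such that
\begin{equation}\label{weight}
Z_R(w_R,\phi)=\sigma(\phi)\quad\mbox{for all }\phi\in W(X).
\end{equation}
The function $\sigma(w_R)$ is a meromorphic continuation of $M_X$.
\end{proposition}

\begin{proof}
By the Riesz representation theorem there are an element $e\in W(X)$ and
operators $N_R$ on $W(X)$ such that
$$ Z_1(e,\phi)=\sigma(\phi), \qquad Z_1(N_Rv,\phi)=Q_R(v,\phi)
\qquad\mbox{for all } v,\phi\in W(X). $$
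The family $N_R$ is entire and $N_1=0$. Each $N_R$ is compact, by
\eqref{Qbound} and Rellich's theorem. The analytic Fredholm theorem
(\cite{RS}, Theorem VI.14) shows that $y_R=(I+N_R)^{-1}e$ is meromorphic on
$\C$. By \eqref{spliteq},
$$ Z_R(y_R,\phi)=\big(R+(1-R)\sigma(y_R)\big)\sigma(\phi). $$
The factor in brackets equals $1$ at $R=1$, so it does not vanish identically.
Dividing $y_R$ by it gives $w_R$. For real $R$ the whole construction commutes
with complex conjugation.

Suppose that $R>0$ is not a pole of $w_R$. By \eqref{def} and density,
$M_X(R)$ is the supremum of $\sigma(\phi)^2/Z_R(\phi,\phi)$ over nonzero real
$\phi\in W(X)$. By \eqref{weight} and the Cauchy--Schwarz inequality, this
supremum is $Z_R(w_R,w_R)=\sigma(w_R)$. Finally, \eqref{symbol} shows that
$M_X$ is continuous on $(0,\infty)$, so the two functions agree on the whole
half-line.
\end{proof}

From now on $M_X$ denotes the continued function. We shall also need to know
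that dilation is Lipschitz if we give up one derivative. Let $D_tw$ be the
push-forward of $w$ under $x\mapsto tx$, so that
$\widehat{D_tw}(\xi)=\widehat w(t\xi)$.

\begin{lemma}\label{dilate}
For $w\in W(B)$ and $1\leq t\leq2$ we have
$$ \|D_tw\|_{-m}\leq C\|w\|_{-m} \qquad\mbox{and}\qquad
\|D_tw-w\|_{-m-1}\leq C(t-1)\|w\|_{-m}. $$
\end{lemma}

\begin{proof}
The first bound is a change of variables. For the second, write
$$ \widehat w(t\xi)-\widehat w(\xi)
=-2\pi i\sum_{j=1}^n\int_1^t\xi_j\,\widehat{x_jw}(s\xi)\dd s. $$
Since $w$ is supported in $B$ we have $\|x_jw\|_{-m}\leq C\|w\|_{-m}$, and the
result follows from Minkowski's integral inequality.
\end{proof}

\section{Monotonicity on the real axis}\label{sec_mono}

We now complete the proof of Theorem \ref{mono}. The increment of $M_X$ will
be expressed as the value of $Z_R$ on a difference of two weightings. Although
$Z_R$ is indefinite, this difference lives mainly at high frequencies, where
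the principal part $RZ_1$ determines the sign.

Translate $X$ so that it is star-shaped with respect to the origin, and take
$B\supseteq 2X$. For $1<t\leq2$ we then have $X\subseteq tX$, and hence
\begin{equation}\label{nested}
W(X)\subseteq W(tX).
\end{equation}
Fix a real number $R\neq0$ which is not a pole of the function in Proposition
\ref{cont}. For $t>1$ close to $1$, set
$$ v_t=D_tw_{tR}\in W(tX), \qquad d_t=v_t-w_R . $$
These are real distributions. The map $D_t$ takes $W(X)$ onto $W(tX)$,
preserves mass, and satisfies $Z_R(D_tv,D_tw)=Z_{tR}(v,w)$. So
\eqref{weight}, with $tR$ in place of $R$, gives
$$ Z_R(v_t,\phi)=\sigma(\phi)\ \mbox{ for all }\phi\in W(tX),
\qquad \sigma(v_t)=M_X(tR). $$
By \eqref{nested} we may take $\phi=w_R$ here. Therefore
\begin{equation}\label{increment}
Z_R(d_t,d_t)=\sigma(v_t)-2\sigma(w_R)+\sigma(w_R)=M_X(tR)-M_X(R).
\end{equation}

On the other hand,
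$$ d_t=D_t(w_{tR}-w_R)+(D_tw_R-w_R). $$
By holomorphy $\|w_{tR}-w_R\|_{-m}=O(t-1)$, and so Lemma \ref{dilate} gives
\begin{equation}\label{weak}
\|d_t\|_{-m-1}=O(t-1).
\end{equation}
Divide \eqref{increment} by $R$ and apply \eqref{spliteq}. In view of
\eqref{mass}, \eqref{Qbound} and \eqref{weak}, we obtain
\begin{equation*}
\begin{aligned}
\frac{M_X(tR)-M_X(R)}{R}
&=Z_1(d_t,d_t)+Q_R(d_t,d_t)+\frac{1-R}{R}\sigma(d_t)^2\\
&=n!\,\omega_n\|d_t\|_{-m}^2+O\big((t-1)^2\big).
\end{aligned}
\end{equation*}
Now divide by $t-1$ and let $t\downarrow1$. Whatever the sign of $R$, the
result is
$$ M_X'(R)=n!\,\omega_n\lim_{t\downarrow1}\frac{\|d_t\|_{-m}^2}{t-1}\geq0 . $$
We have excluded only a discrete set of real $R$. By continuity the inequality
holds at every real point where $M_X$ is holomorphic, and Theorem \ref{mono}
is proved.

\section{Obstructions to rationality}\label{sec_rat}

\begin{lemma}\label{parity}
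Let $g$ be a real rational function with $g'\geq0$ on $\R$ away from its
poles. Suppose that $cR^k\leq g(R)\leq CR^k$ for all large positive $R$, where
$c>0$ and $k\geq1$. Then $k$ is an odd integer.
\end{lemma}

\begin{proof}
The Laurent expansion of $g$ at infinity begins with $aR^k$, where $a>0$ and
$k$ is an integer. So $g'(R)\sim kaR^{k-1}$ as $R\to-\infty$, and this is
negative if $k$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{even}.}
If $M_K$ were rational, then by Theorem \ref{mono} and \eqref{volume} it would
satisfy the hypotheses of Lemma \ref{parity} with $k=n$. This is impossible
when $n$ is even. An algebraic function which is meromorphic on all of $\C$ is
rational, so $M_K$ is not algebraic either.

\subsection{Proof of Theorem \ref{odd}.}
We shall flatten the body onto its shadow $K_0$, which has even dimension.

First we claim that, for fixed $R>0$, the function $t\mapsto M_{K_t}(R)$ is
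real analytic on $(0,\infty)$. Pull measures on $K_t$ back to $K$, and write
$\xi=(\xi',\xi_n)$. By \eqref{symbol}, $Z_R$ becomes the form on the fixed
space $W(K)$ whose Fourier multiplier is
$$ n!\,\omega_n R\,t^{-1}
\big(R^2+4\pi^2|\xi'|^2+4\pi^2t^{-2}\xi_n^2\big)^{-m}. $$
In the sector $|\arg t|<\pi/8$ this multiplier is holomorphic in $t$, and it
is bounded by a constant times $(1+4\pi^2|\xi|^2)^{-m}$, locally uniformly in
$t$. The form can therefore be written as $Z_1(A_t\,\cdot\,,\cdot)$, where
$A_t$ is a holomorphic family of bounded operators on $W(K)$. For $t>0$ the
operator $A_t$ is coercive, and so invertible. As in the proof of Proposition
\ref{cont}, $M_{K_t}(R)=\sigma(A_t^{-1}e)$, and the claim follows.

Suppose now that $M_{K_t}$ is rational for uncountably many $t$. Then there is
a single integer $N$ such that, for uncountably many $t$, the $2N+2$ functions
$$ 1,\ R,\ \dots,\ R^N,\ M_{K_t}(R),\ RM_{K_t}(R),\ \dots,\ R^NM_{K_t}(R) $$
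are linearly dependent on $(0,\infty)$. Dependence means that the determinant
of their values at any $2N+2$ points vanishes. Each such determinant is real
analytic in $t$ and has uncountably many zeros, so it vanishes for all $t>0$.
Hence for every $t>0$ there are real polynomials $p_t,q_t$ of degree at most
$N$, whose combined coefficient vector has length $1$, with
$q_tM_{K_t}=p_t$. By Theorem \ref{mono},
\begin{equation}\label{wronsk}
p_t'q_t-p_tq_t'\geq0\quad\mbox{on }\R.
\end{equation}

Next we bound $M_{K_t}$ as $t\to0$. Every finite subset of $K_0$ is a limit of
finite subsets of $K_t$ of the same cardinality. So \eqref{def} gives
$\liminf M_{K_t}(R)\geq M_{K_0}(R)$, and we may apply \eqref{volume} to $K_0$
in $\R^{n-1}$. For an upper bound we use Theorem C, the continuity of the
intrinsic volumes, and $V_n(K_0)=0$. This gives constants $c,C>0$ such that,
for all $R>0$,
\begin{equation}\label{squeeze}
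cR^{n-1}\leq\liminf_{t\to0}M_{K_t}(R)\leq\limsup_{t\to0}M_{K_t}(R)
\leq C(1+R)^{n-1}.
\end{equation}
Choose a sequence $t\to0$ along which $p_t\to p$ and $q_t\to q$. If $q$ were
the zero polynomial, then so would $p$ be, by \eqref{squeeze}, contrary to the
normalisation. So $g=p/q$ is a rational function. By \eqref{wronsk} and
\eqref{squeeze} it satisfies the hypotheses of Lemma \ref{parity} with
$k=n-1$. Since $n-1$ is even and positive, this is a contradiction.

\section{Estimates at positive scales}\label{sec_asymp}

\subsection{The small-scale limit.}
For compact $X\subseteq\R^n$ let
$$ \Lambda(X)=\sup_w\sum_{x,y}|x-y|\,w(x)w(y), $$
where $w$ runs over the finitely supported real functions on $X$ of mass $1$.
This constant goes back to Alexander and Stolarsky \cite{AS}.

\begin{proposition}\label{small}
We have $M_X(R)=1+\Lambda(X)R+O(R^2)$ as $R\downarrow0$.
\end{proposition}

\begin{proof}
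Put $E_R(w)=\sigma(w)^2-Z_1(w,w)-Q_R(w,w)$. By \eqref{spliteq} we have
$Z_R(w,w)=\sigma(w)^2-RE_R(w)$, and $E_0$ has kernel $|x-y|$. So \eqref{def}
reads
\begin{equation}\label{recip}
\frac{1}{M_X(R)}=1-R\sup_wE_R(w),
\end{equation}
with $w$ as in the definition of $\Lambda(X)$.

Fix $x_0\in X$ and write $w=\delta_{x_0}+v$, so that $\sigma(v)=0$. For
$0<R\leq1$, formula \eqref{symbol} gives
$-E_R(v)=R^{-1}Z_R(v,v)\geq Z_1(v,v)$. By continuity $-E_0(v)\geq Z_1(v,v)$ as
well. Since $E_R(\delta_{x_0})=0$, it follows that
$$ E_R(w)\leq C\|v\|_{-m}-n!\,\omega_n\|v\|_{-m}^2
\quad\mbox{for } 0\leq R\leq1. $$
For these $R$ the supremum of $E_R$ may therefore be taken over one fixed
bounded set of $w$. On that set $E_R-E_0=O(R)$ uniformly, by Lemma
\ref{split}. Thus the supremum in \eqref{recip} is $\Lambda(X)+O(R)$.
\end{proof}

The inequality in the next result also follows from Theorem C, and the value
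of $\Lambda$ on ellipsoids was found by Carando, Galicer and Pinasco
\cite{CGP}. What we need is the characterisation of equality. Our use of
moments for this purpose is like that of Boman \cite{Boman}.

\begin{proposition}\label{ellipsoid}
If $K\subseteq\R^n$ is a convex body, then $\Lambda(K)\leq V_1(K)/2$, with
equality if and only if $K$ is an ellipsoid.
\end{proposition}

\begin{proof}
Let $h$ be the support function of $K$, and for a unit vector $\theta$ let
$I_\theta=[-h(-\theta),h(\theta)]$. Normalise the rotation-invariant measure
${\rm d}\theta$ on the sphere so that $|x|=\int|x\cdot\theta|\dd\theta$. Then
$$ V_1(K)=\int\big(h(\theta)+h(-\theta)\big)\dd\theta, $$
since both sides are multiples of the mean width and they agree on segments.

For finitely supported real $w$ on $K$ with mass $1$, let
$G_\theta(s)=\sum_{x\cdot\theta\leq s}w(x)$. Writing $|a-b|$ as the measure of
the set of $s$ which separate $a$ from $b$, we find that
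$$ \sum_{x,y}|x\cdot\theta-y\cdot\theta|\,w(x)w(y)
=2\int_{I_\theta}G_\theta(1-G_\theta)\dd s . $$
Completing the square and integrating in $\theta$ gives
\begin{equation}\label{defect}
E_0(w)=\frac{V_1(K)}{2}
-2\int\!\!\int_{I_\theta}\Big(G_\theta(s)-\frac12\Big)^2\dd s\dd\theta .
\end{equation}
This proves the inequality.

Suppose that equality holds, and take a sequence $w_j$ for which the double
integral in \eqref{defect} tends to zero. For smooth $f$ and any $w$ as above,
integration by parts gives
$$ \sum_xf(x\cdot\theta)w(x)=\frac{f(h(\theta))+f(-h(-\theta))}{2}
-\int_{I_\theta}f'(s)\Big(G_\theta(s)-\frac12\Big)\dd s . $$
Along our sequence the last term tends to zero in $L^2({\rm d}\theta)$. Taking
$f(s)=s$, we see that $h(\theta)-h(-\theta)$ is a limit of linear functions of
$\theta$, and so is linear. After translating $K$ and the $w_j$, we may
therefore assume that $h$ is even. Taking $f(s)=s^2$, we then see that $h^2$
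is a limit of quadratic forms, and so is a quadratic form. Hence $K$ is an
ellipsoid.

Conversely, let $K$ be an ellipsoid centred at the origin. By the
Paley--Wiener theorem, $\cos(2\pi h(\xi))$ is the Fourier transform of a real
distribution supported in $K$. Its projection in the direction $\theta$ is
$\frac12(\delta_{h(\theta)}+\delta_{-h(\theta)})$. Convolve it with a
nonnegative mollifier of radius $\epsilon$. We obtain a smooth function $w$ of
mass $1$ on $(1+C\epsilon)K$, for which $0\leq G_\theta\leq1$ everywhere and
$G_\theta(s)=1/2$ when $|s|\leq h(\theta)-\epsilon$. Identity \eqref{defect}
holds equally for such $w$, and gives $E_0(w)\geq V_1(K)/2-O(\epsilon)$.
Approximating $w$ by Riemann sums, rescaling, and letting $\epsilon\to0$, we
get $\Lambda(K)\geq V_1(K)/2$.
\end{proof}

\subsection{A lower bound in dimension three.}
When $n=3$ we have $n!\,\omega_n=8\pi$, and the energy in \eqref{energy} comes
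from the inner product
\begin{equation}\label{H2}
\langle f,g\rangle=\int_{\R^3}\Big(fg+2\nabla f\cdot\nabla g
+\sum_{i,j}\partial_i\partial_jf\,\partial_i\partial_jg\Big)
\end{equation}
on real-valued functions in $H^2(\R^3)$. We denote its norm by $\|\cdot\|$.

\begin{lemma}\label{lower}
For every convex body $K\subseteq\R^3$,
$$ 8\pi|K|\geq\Vol(K)+2\,\Surf(\partial K). $$
\end{lemma}

\begin{proof}
Magnitude is monotone, and volume and surface area are continuous on convex
bodies. Approximating from within, we may assume that $K$ is a polyhedron.

Let $f\in H^2$ equal $1$ on $K$, and let $F$ be a facet with outer unit normal
$\nu$. For almost every $y\in F$ the function $\phi(s)=f(y+s\nu)$ belongs to
$H^2(\R)$ and equals $1$ for small negative $s$. So $\phi(0)=1$ and
$\phi'(0)=0$, and integration by parts gives
$$ \int_0^\infty\big(\phi^2+2(\phi')^2+(\phi'')^2\big)
=2+\int_0^\infty(\phi+2\phi'+\phi'')^2\geq2 . $$
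Hence the prism $F+(0,\infty)\nu$ contributes at least twice the area of $F$
to $\|f\|^2$. These prisms are disjoint from each other and from $K$, which
itself contributes $\Vol(K)$.
\end{proof}

\section{Large polyhedra in $\R^3$}\label{sec_poly}

The aim of this section is to prove the following.

\begin{proposition}\label{polyhedra}
If the convex body $P\subseteq\R^3$ is a polyhedron, there are a polynomial
$p$ and a constant $c>0$ such that $M_P(R)=p(R)+O(e^{-cR})$ as $R\to+\infty$.
\end{proposition}

We first attach a potential function to every closed set, possibly empty or
unbounded, and show that it depends almost locally on the set. Part (iii) of
the lemma is a formula of Leinster and Meckes (\cite{LM17}, Theorem 4.16), and
the weighted estimate in the proof is the argument of Combes and Thomas
\cite{CT}.

\begin{lemma}\label{local}
There is a translation-equivariant assignment of a continuous function $u_A$
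to each closed set $A\subseteq\R^3$, and there are absolute constants $c,C>0$,
such that:
\begin{enumerate}
\item[(i)] $u_\emptyset=0$, and $u_A=1$ on $A$;
\item[(ii)] if $A$ and $A'$ agree in the open ball $B(x,\rho)$, where
$\rho\geq0$, then $|u_A(x)-u_{A'}(x)|\leq Ce^{-c\rho}$;
\item[(iii)] if $A$ is compact, then $8\pi|A|=\int u_A$.
\end{enumerate}
In particular $|u_A(x)|\leq Ce^{-c\,\dist(x,A)}$.
\end{lemma}

\begin{proof}
Let $H_A$ be the closed subspace of functions in $H^2(\R^3)$ which vanish on
$A$. By the Sobolev embedding theorem, for each $x$ there is $g_A^x\in H_A$
with $\|g_A^x\|\leq C$ and $\langle f,g_A^x\rangle=f(x)$ for all $f\in H_A$.
It depends continuously on $x$. For the empty set,
$g_\emptyset^x(y)=e^{-|x-y|}/8\pi$, which has integral $1$.

Write $g=g_A^x$. Let $\phi$ be smooth and bounded, with $\phi(x)=0$ and with
first and second derivatives bounded by $\epsilon$. By the Leibniz rule,
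$$ g(x)=\langle g,e^{2\phi}g\rangle=(1+O(\epsilon))\|e^\phi g\|^2 . $$
So $\|e^\phi g\|\leq C$ if $\epsilon$ is a small absolute constant. Letting
$\phi$ increase to a small multiple of $(1+|y-x|^2)^{1/2}-1$, we obtain
\begin{equation}\label{agmon}
\int e^{c|y-x|}\big(|g|^2+|\nabla g|^2+|\nabla^2g|^2\big)\dd y\leq C .
\end{equation}
We may therefore define $u_A(x)=1-\int g_A^x$. Part (i) holds because
$g_A^x=0$ when $x\in A$.

In proving (ii) we may assume that $\rho\geq1$. Let $f=g_A^x-g_{A'}^x$, and
let $\zeta$ be a cut-off function supported in $B(x,\rho)$, equal to $1$ on
$B(x,\rho/2)$, and with uniformly bounded derivatives. Then
$\zeta f\in H_A\cap H_{A'}$, so $\langle\zeta f,f\rangle=0$. Hence
$\|f\|\leq\|(1-\zeta)f\|\leq Ce^{-c\rho}$ by \eqref{agmon}, with a new $c$. To
bound $\int|f|$ we use this estimate inside $B(x,\rho)$ and \eqref{agmon}
outside. This gives $\int|f|\leq Ce^{-c\rho}$, again with a new $c$, and
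proves (ii).

For (iii), let $\Pi$ be the orthogonal projection onto $H_A^\perp$. Then
$\Pi g_\emptyset^x=g_\emptyset^x-g_A^x$, so the kernel
$k(x,y)=\langle\Pi g_\emptyset^x,\Pi g_\emptyset^y\rangle$ equals
$g_\emptyset^x(y)-g_A^x(y)$. By the estimate just proved, $k$ is integrable on
$\R^6$, and its integral is $\int u_A$. Put
$f_N=\int_{|x|<N}g_\emptyset^x\dd x$. Then $\|\Pi f_N\|^2\to\int u_A$ as
$N\to\infty$. On the other hand $f_N\to1$ locally in $H^2$. So if
$\chi\in C_c^\infty$ equals $1$ on $A$, we have
$\Pi f_N=\Pi(\chi f_N)\to\Pi\chi$. Finally $\|\Pi\chi\|^2=8\pi|A|$ by
\eqref{energy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{polyhedra}]
In this proof constants depend on $P$, and a face is a vertex, an edge or a
facet. Write $RP=\bigcap_j\{\ell_j\geq0\}$, where $\ell_j$ is the signed
distance to the plane of the $j$th facet of $RP$. For a face $G$ of $P$, let
$C_G$ be the cone defined by only those inequalities whose facets contain $G$.
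Abbreviate $u_{C_G}$ to $u_G$.

Up to a null set, the exterior of $RP$ is the disjoint union of the orthogonal
products $RF+N_F$, where $F$ runs over the faces and $N_F$ is the normal cone
of $P$ at $F$. By parts (i) and (iii) of Lemma \ref{local}, it is enough to
show that the integral of $u_{RP}$ over each of these regions is a polynomial
in $R$, up to an exponentially small error.

Fix $F$, and write $x=y+z$ with $y\in\aff(RF)$ and $z\in N_F$. For faces
$G\subseteq F$ we have $RP\subseteq C_G\subseteq C_F$, and
$\dist(x,C_F)=|z|$. Therefore
\begin{equation}\label{normal}
|u_{RP}(x)|+|u_G(x)|\leq Ce^{-c|z|}.
\end{equation}
Since $\dim F\leq2$, the faces between $G$ and $F$ form a Boolean lattice.
Define
$$ \psi_G=\sum_{G\subseteq H\subseteq F}(-1)^{\dim H-\dim G}u_H,
\qquad\mbox{so that}\qquad u_G=\sum_{G\subseteq H\subseteq F}\psi_H . $$
Let $T_G=C_G\cap\aff(RF)$. This set contains $RF$.

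{\em Step 1: decay of $\psi_G$.} We claim that for $y\in T_G$,
\begin{equation}\label{psidecay}
|\psi_G(y+z)|\leq C\exp\big(-c|z|-c\,\dist(y,\aff(RG))\big).
\end{equation}
For $G=F$ this is \eqref{normal}. Otherwise there are one or two fixed vectors
$f_i$, pointing from $G$ into $F$, such that the faces between $G$ and $F$
correspond to the subsets of $\{f_i\}$, and
$$ y=y_0+\sum_i\alpha_if_i \quad\mbox{with }y_0\in\aff(RG),\ \alpha_i\geq0 . $$
Choose $i$ with $\alpha_i\geq c\,\dist(y,\aff(RG))$. Pair each face $H$ whose
subset omits $f_i$ with the face $H'$ obtained by adjoining $f_i$. A facet
which contains $H$ but not $H'$ has $\ell_j(y)\geq c\alpha_i$. So $C_H$ and
$C_{H'}$ agree in $B(y,c\alpha_i)$. If $|z|\leq c\alpha_i/2$ we estimate
$u_H(x)-u_{H'}(x)$ by Lemma \ref{local}(ii), and otherwise by \eqref{normal}.
This proves \eqref{psidecay}.

{\em Step 2: approximation of $u_{RP}$.} We claim that for $y\in RF$,
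\begin{equation}\label{approx}
\Big|u_{RP}(y+z)-\sum_{H\subseteq F}\psi_H(y+z)\Big|\leq Ce^{-cR-c|z|}.
\end{equation}
By compactness there is $\delta>0$ such that, for any point of $\partial P$,
the facets whose planes pass within distance $\delta$ of it have nonempty
intersection. Let $G$ be this intersection for the point $y/R$. Then
$G\subseteq F$, and every facet not containing $G$ has
$\ell_j(y)\geq\delta R$. So $RP$ and $C_G$ agree in $B(y,\delta R)$. As in
Step 1, it follows that $|u_{RP}(x)-u_G(x)|$ is bounded by the right-hand side
of \eqref{approx}.

It remains to consider $\psi_H$ for faces $H\subseteq F$ which do not contain
$G$. Some facet contains $H$ but not $G$, so
$\dist(y,\aff(RH))\geq\delta R$. Now \eqref{psidecay} gives the same bound for
$|\psi_H(x)|$, and \eqref{approx} follows.

{\em Step 3: integration.} Fix $G\subseteq F$, and put the origin at a vertex
of $G$. Then $T_G$ and $\Psi_G(y)=\int_{N_F}\psi_G(y+z)\dd z$ do not depend on
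$R$, and $\Psi_G$ is invariant under translations parallel to $G$. We evaluate
$\int_{RF}\Psi_G$ in the three possible cases.

If $G=F$, the integral is a constant multiple of $R^{\dim F}$. If $G$ is a
vertex and $G\neq F$, then $RF$ and $T_G$ agree in $B(0,cR)$. By
\eqref{psidecay} the integral is $\int_{T_G}\Psi_G+O(e^{-cR})$. Lastly, let
$G$ be an edge of a facet $F$. Then $\Psi_G$ is an exponentially decaying
function of the distance $s$ to the line containing $G$. For $0\leq s\leq cR$,
the chord of $RF$ at distance $s$ from that line has length $aR+bs$, with
fixed $a$ and $b$. So the integral is
$\int_0^\infty(aR+bs)\Psi_G(s)\dd s+O(e^{-cR})$.

In each case we have a polynomial in $R$ up to an exponentially small error.
Together with \eqref{approx}, this completes the proof.
\end{proof}

\section{Polynomial magnitude functions}\label{sec_three}

We shall use Minkowski's quadratic inequality for convex bodies in $\R^3$, in
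the form
\begin{equation}\label{mink}
\Surf(\partial K)^2\geq3\pi\,\Vol(K)\,V_1(K).
\end{equation}
By a theorem of Bol, equality holds only for cap bodies of balls, and the only
smooth bodies among these are the balls themselves. For both facts see
\cite{Schneider}, Section 7.6.

\subsection{Proof of Theorem \ref{three}.}
Balls have polynomial magnitude functions by Theorem A. Conversely, suppose
that $M_K$ is a polynomial. By \eqref{volume} and Proposition \ref{small} we
have $M_K(R)=1+c_1R+c_2R^2+c_3R^3$. Using also Proposition \ref{ellipsoid},
and Lemma \ref{lower} for $RK$ with $R\to\infty$, we see that
$$ c_1=\Lambda(K)\leq\frac{V_1(K)}{2}, \qquad
c_2\geq\frac{\Surf(\partial K)}{4\pi}, \qquad c_3=\frac{\Vol(K)}{8\pi}. $$
By Theorem \ref{mono} the quadratic $c_1+2c_2R+3c_3R^2$ is nonnegative on all
of $\R$, and so $c_2^2\leq3c_1c_3$. Therefore
$$ \frac{\Surf(\partial K)^2}{16\pi^2}\leq c_2^2\leq3c_1c_3
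\leq\frac{3\,\Vol(K)V_1(K)}{16\pi}\leq\frac{\Surf(\partial K)^2}{16\pi^2}, $$
where the last step is \eqref{mink}. So every inequality in this chain is an
equality. The third shows that $\Lambda(K)=V_1(K)/2$, whence $K$ is an
ellipsoid by Proposition \ref{ellipsoid}. The fourth then shows that $K$ is a
ball. This proves (i).

Now let $K$ be a polyhedron, and suppose that $M_K$ is rational. With $p$ as
in Proposition \ref{polyhedra}, the rational function $M_K-p$ decays
exponentially as $R\to+\infty$, and so it is zero. Thus $M_K$ is a polynomial,
which contradicts (i). This proves (ii).

\subsection{Proof of Theorem \ref{list}.}
Formula \eqref{LWform} holds for points and segments, and by Theorem A it
holds for three-dimensional balls. For the converse, note that neither side of
\eqref{LWform} depends on the ambient space. So let $K$ be a convex body in
$\R^n$, with $n\geq2$, which satisfies \eqref{LWform}. By Theorem \ref{even},
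$n$ is odd. If $n=3$ then $K$ is a ball by Theorem \ref{three}.

Suppose that $n\geq5$. The coefficient of $R$ in \eqref{LWform} is $V_1(K)/2$,
so $K$ is an ellipsoid by Propositions \ref{small} and \ref{ellipsoid}. In
particular $K$ is smooth, and Theorem B applies. Since
$\Surf(\partial K)=2V_{n-1}(K)$, comparison of the coefficients of $R^{n-1}$
gives $r_n=1$, where
$$ r_n=\frac{(n+1)\,\omega_{n-1}}{n\,\omega_n}. $$
But $r_3=1$, and the relation $\omega_{k+2}=2\pi\omega_k/(k+2)$ gives
$r_{k+2}/r_k=k(k+3)/(k+1)^2$, which exceeds $1$ for $k\geq3$. So $r_n>1$, and
we have a contradiction.

\section{Concluding remarks}\label{sec_final}

1. We expect that odd-dimensional balls are the only convex bodies with
rational magnitude functions. We have proved this for bodies of even dimension
and for polyhedra in $\R^3$, but Theorem \ref{odd} leaves a countable set of
possible exceptions in each family. For $n=5,7,\dots$ we have also not
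excluded a polynomial magnitude function whose coefficients differ from those
in \eqref{LWform}. The proof of Theorem \ref{three} works because in dimension
three every coefficient can be estimated in the required direction.

2. The growth exponent of $M_X$ is the Minkowski dimension of $X$, by a
theorem of Meckes \cite{Meckes15}. So Theorem \ref{mono} and Lemma
\ref{parity} give a little more than Theorem \ref{even}. If a compact
star-shaped set with more than one point has a rational magnitude function,
then its Minkowski dimension is an odd integer.

3. Barcel\'o and Carbery wondered about the meaning of the pole of $M_{B^5}$
at $R=-3$, and Gimperlein and Goffeng \cite{GG} interpreted such poles as
scattering resonances. In the present terms, the leading Laurent coefficient
of $w_R$ at a pole $R_0$ is a nonzero element of $W(X)$ which is
$Z_{R_0}$-orthogonal to all of $W(X)$, by \eqref{weight}. Thus the kernel
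$e^{3|x-y|}$ is degenerate on $B^5$. Theorem \ref{mono} accounts for the sign
of the residue, which by \eqref{balls} is $-3/8$.

4. The Euclidean metric enters Theorem \ref{mono} through Lemma \ref{split},
and some such property is needed. In the $\ell_1$ metric the square $[-1,1]^2$
has magnitude function $(1+R)^2$; see \cite{Lein13}. This is a polynomial, and
it decreases for $R<-1$.

\end{document}
```

Typesetting note: add `\newcommand{\om}{\omega}` to the preamble; the macro `\om` appears in Theorem C and the sentence after it.
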